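\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\fq}{\mathfrak q}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diam}{\operatorname{diam}}
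\newcommand{\supp}{\operatorname{supp}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\sess}{\sigma_{\mathrm{ess}}}
\title{Efimov effect in the Hubbard model\\ and in Heisenberg ferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the Efimov effect occurs in the Hubbard model of spin-$\frac12$ fermions on $\Z^3$, with on-site interaction and spin-independent nearest-neighbour hopping. Suppose that one of the three hopping amplitudes is sufficiently small compared with the largest. Then, for every sufficiently strong interaction of either sign, there is a surface of total quasi-momenta at which six electrons have infinitely many bound states. Their energies accumulate at an endpoint of an internal gap of the essential spectrum and obey a logarithmic counting law. We obtain the same law for three magnons of any spin in the $SU(2)$-invariant Heisenberg ferromagnet with one weak exchange constant. In neither model is a coupling tuned to a critical value. We also prove the existence of the infinite sequence of three-magnon bound states predicted by Nishida, Kato, and Batista for the cubic ferromagnet at critical spin anisotropy, and show that it has Efimov's universal accumulation rate.
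\end{abstract}

\section{Introduction}

We show that lattice fermions of equal mass, with two spin states and a purely on-site interaction, can exhibit the Efimov effect. The three resonating bodies are doubly occupied sites, or doublons. Their total quasi-momentum takes over the role usually played by a critical coupling constant.

\subsection{Main contributions}

The paper contains four results:
\begin{itemize}
\item[(N1)] Efimov accumulation in an internal gap of the six-electron Hubbard Hamiltonian, for an open set of hopping amplitudes and all large $|U|$;
\item[(N2)] Efimov accumulation for three magnons in unfrustrated Heisenberg ferromagnets with no spin anisotropy;
\item[(N3)] a proof, for every spin, of the magnon Efimov effect predicted in \cite{NKB}, with the universal counting coefficient;
\item[(N4)] a criterion for the effect that covers hard cores, nonlocal pair interactions of indefinite sign, and three-body forces, together with its persistence under small perturbations (Theorem~\ref{thm:general} and Proposition~\ref{prop:persist}).
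\end{itemize}

\subsection{Relation to previous results}

Efimov \cite{Efimov} found that three particles with resonant pair interactions can have infinitely many bound states. Yafaev \cite{Yafaev} gave the first proof, and Sobolev \cite{Sobolev} and Tamura \cite{Tamura} obtained the logarithmic counting law. Wang \cite{Wang} treated continuum $N$-body operators whose lowest threshold consists of three clusters, under resonance assumptions on the subsystems. For three lattice particles with attractive on-site interactions at critical coupling, the effect was proved by Lakaev \cite{Lakaev93} and by Albeverio, Lakaev, and Muminov \cite{ALM}.

For two species of fermions, the known instances of the effect need unequal masses. Two identical fermions and a third particle show it above the mass ratio $13.607$; see \cite{BT} for the continuum and \cite{LS} for the lattice. Lakaev \cite{Lakaev26} recently showed that, above this ratio and with the coupling tuned in each fibre, the accumulation can take place in an internal gap. That paper is the closest to ours in method. We use bosonic versions of its transversality condition and of its direction-dependent logarithmic model, and we use its periodization argument.

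At equal masses the evidence has been negative. Mattis and Rudin \cite{MR,Mattis} found no three-fermion bound states in the Hubbard model. For contact interactions in the continuum, Endo and Castin \cite{EC} found numerically that $2+2$ fermions have no four-body Efimov effect; the problem for more particles is discussed in \cite{Castin}. To our knowledge, it was not known whether the Hubbard model has an Efimov effect for any number of electrons. Theorem~\ref{thm:hubbard} shows that it does. The states we find are specific to the lattice and have no bearing on the continuum problem.

Two-magnon bound states were analysed by Wortis \cite{Wortis}. Nishida, Kato, and Batista \cite{NKB} located the spin anisotropies at which two magnons at rest are resonant. They computed the lowest two or three three-magnon levels numerically and predicted an infinite sequence; see also \cite[Section~4.8]{NE}. They also observed that spatial anisotropy reduces the spin anisotropy required, and that frustration can replace it. We know of no earlier proof of their prediction. The lattice theorems cited above do not apply, since the magnon interaction involves neighbouring sites and either a hard core or an occupation-dependent hopping.

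\subsection{Models, notation, and main results}

Let $\T^3=(\R/2\pi\Z)^3$ carry the normalized Haar measure $\eta$, and let $e_1,e_2,e_3$ be the unit vectors of $\Z^3$. The Hubbard Hamiltonian is
\[
H^{\mathrm{Hub}}=T+UN_d,\qquad
T=-\sum_{x,j,\sigma}t_j\bigl(c^*_{x\sigma}c_{x+e_j,\sigma}+c^*_{x+e_j,\sigma}c_{x\sigma}\bigr),\qquad
N_d=\sum_xn_{x\uparrow}n_{x\downarrow},
\]
with $t_j>0$ and $U\in\R$. It is bounded on the space $\cF_m$ of $m$ electrons of each spin. We write $H^{\mathrm{Hub}}(K)$ for the fibre of its restriction to $\cF_3$ at total quasi-momentum $K$.

For spins $S\in\{\frac12,1,\frac32,\dots\}$ on $\Z^3$, put $n_x=S-S^3_x$ and
\begin{equation}\label{eq:spin}
H^{\mathrm{sp}}=\sum_{x,j}J_j\bigl[\Delta(S^2-S^3_xS^3_{x+e_j})-\tfrac12(S^+_xS^-_{x+e_j}+S^-_xS^+_{x+e_j})\bigr]-D\sum_xn_x(n_x-1),
\end{equation}
with $J_j>0$ and $\Delta,D\in\R$. The magnon number $\sum_xn_x$ is conserved. When it is fixed, the last term is the single-ion anisotropy $-D\sum_x(S^3_x)^2$ up to a constant. We write $H^{\mathrm{sp}}(K)$ for the three-magnon fibre.

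\begin{center}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\
\hline
$\varepsilon(p)$, $h(k)$ & one-particle dispersion and two-particle fibre\\
$p_0$, $\tau$ & common momentum and total energy at the three-particle threshold\\
$\vartheta\in[0,1)$ & transversality parameter, defined in \eqref{eq:theta}\\
$\cU(\vartheta)$ & counting coefficient, defined in \eqref{eq:U}\\
$s_0\approx1.00624$ & positive root of $\sqrt3\,s\cosh(\pi s/2)=8\sinh(\pi s/6)$\\
$W\approx1.51639$ & Watson's integral $\int_{\T^3}(1-\frac13\sum_j\cos p_j)^{-1}\eta(dp)$\\
\hline
\end{tabular}
\end{center}
By Proposition~\ref{prop:U},
\[
\cU(0)=\frac{s_0}{2\pi}<\cU(\vartheta)<\infty,\qquad 0<\vartheta<1.
\]

\begin{theorem}[Efimov effect in the Hubbard model]\label{thm:hubbard}
There is an absolute constant $c_0>0$ with the following property. Let $\min_jt_j\le c_0\max_jt_j$. Then there is $U_0$ such that, for every $U$ with $|U|\ge U_0$, the following assertions hold for all $K$ on a nonempty smooth surface $\Sigma_U\subset\T^3$.
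\begin{enumerate}[(i)]
\item The energy $5U/2$ lies in a bounded gap of $\sess(H^{\mathrm{Hub}}(K))$. One endpoint of this gap is $E_*=3U+O(|U|^{-1})$.
\item Infinitely many eigenvalues in the gap accumulate at $E_*$. The number of those that lie between $5U/2$ and $E_*$, at distance greater than $\delta$ from $E_*$, is
\begin{equation}\label{eq:law}
\cU(\vartheta)|\log\delta|+o(|\log\delta|),\qquad\delta\downarrow0,
\end{equation}
where $\vartheta=\vartheta(t,U,K)\in(0,1)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Efimov effect for magnons]\label{thm:magnon}
Fix $S$, and put $E_*=\inf\sess(H^{\mathrm{sp}}(K))$. The number of eigenvalues of $H^{\mathrm{sp}}(K)$ below $E_*-\delta$ satisfies \eqref{eq:law} in each of the following cases.
\begin{enumerate}[(i)]
\item $J_1=J_2=J_3=1$, $K=0$, $D<6S$, and
\begin{equation}\label{eq:curve}
\Delta-1+\frac{(2S-1)D}{6S-D}=\frac{2S}{W-1}.
\end{equation}
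Here $\vartheta=0$.
\item $\Delta=1$, $D=0$, $\min_jJ_j\le c_S\max_jJ_j$, and $K$ lies on a nonempty smooth surface depending on $S$ and $J$. Here $c_S>0$ depends only on $S$, and $\vartheta\in(0,1)$.
\end{enumerate}
\end{theorem}

Equation \eqref{eq:curve} is the lower critical curve of \cite{NKB}. For $S=\frac12$ it gives $\Delta\approx2.93654$.

\begin{corollary}[Exponential accumulation]\label{cor:exp}
In either theorem, let $\delta_1\ge\delta_2\ge\cdots$ be the distances of the counted eigenvalues from $E_*$. Then $\delta_n^{1/n}\to e^{-1/\cU(\vartheta)}$. In Theorem~\ref{thm:magnon}(i) the limit is $e^{-2\pi/s_0}\approx22.694^{-2}$.
\end{corollary}

\subsection{Experimental context}

The Hubbard model is realized with two-component Fermi gases in optical lattices, where the three hopping amplitudes can be set separately. Long-lived doublons have been observed there \cite{Strohmaier}. Layered and chain-like ferromagnets are common among magnetic materials; examples are listed in \cite{NKB}. Our results concern the accumulation of the levels and give no estimate of the size of the first binding energies.

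\subsection{Proof strategy and organisation}

At large $|U|$, three doublons are described exactly by three hard-core bosons whose Hamiltonian is a small short-range perturbation of the spin-$\frac12$ Heisenberg ferromagnet. Two magnons in that ferromagnet attract each other with a strength that grows with their total momentum. When one exchange constant is weak, they become resonant at a small momentum. A capacity estimate, uniform in the weak couplings, shows that the pair cannot then lower the total energy by taking momentum from a third magnon. This property survives the perturbation. It leads to a scale-invariant Birman--Schwinger operator, and hence to \eqref{eq:law}.

Section~\ref{sec:model} brings both models into a common form. Section~\ref{sec:pair} treats the two-particle problem. Section~\ref{sec:efimov} proves the counting law and the main theorems, and Section~\ref{sec:end} lists what remains open. The appendices contain a counting lemma and two threshold estimates.

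\begin{remark}[Notation and conventions]
Distances are $\ell^1$ distances on the lattice and Euclidean distances in momentum space. Inner products are antilinear in the first argument, and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Eigenvalues are counted with multiplicity, and $n(a,X)=\dim\Ran\mathbf 1_{(a,\infty)}(X)$. All translation-invariant operators below are norm limits of finite-range ones. Their fibres are therefore norm-continuous, and identities between them hold at every quasi-momentum.
\end{remark}

\section{Hamiltonians and direct-integral decompositions}\label{sec:model}

We define a class of three-boson Hamiltonians and show that it contains both models.

\subsection{Short-range boson systems}

Let $\cH_m$ be the symmetric subspace of $\ell^2((\Z^3)^m)$. An operator $V$ on $\cH_m$, extended by zero, has a kernel $V(x,y)$. Set
\[
\|V\|_*=\sup_{x,y}e^{\diam\{x_1,\dots,x_m,y_1,\dots,y_m\}}|V(x,y)|.
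\]
If $V$ acts on $\cH_j$, then $V^{[m]}$ denotes the sum of its copies over all $j$-element subsets of $m$ particles.

\begin{definition}
A \emph{short-range system} consists of operators
\[
H_1,\qquad H_2=H_1^{[2]}+V_2,\qquad H_3=H_1^{[3]}+V_2^{[3]}+V_3
\]
on $\cH_1,\cH_2,\cH_3$, where $H_1,V_2,V_3$ are self-adjoint, translation invariant, and have finite $\|\cdot\|_*$. A family of such systems is \emph{analytic} if $H_1,V_2,V_3$ depend analytically on a real parameter in this norm.
\end{definition}

\subsection{Two-particle and three-particle fibres}

In momentum space, $H_1$ is multiplication by a real-analytic function $\varepsilon$. The fibre $h(k)$ of $H_2$ acts on the functions $f\in L^2(\T^3)$ with $f(q)=f(k-q)$. It equals $h_0(k)+v(k)$, where $h_0(k)$ is multiplication by $\varepsilon(q)+\varepsilon(k-q)$. In the relative coordinate $r=x_1-x_2$, the kernel of $v(k)$ is
\[
v(k;r,r')=\sum_{y\in\Z^3}V_2\bigl((r,0),(r'+y,y)\bigr)e^{ik\cdot y}.
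\]
The diameter of the four points involved is at least $(|r|+|r'|+|y|)/3$. Hence the kernel $e^{(|r|+|r'|)/4}v(k;r,r')$ defines a bounded self-adjoint operator $\widehat v(k)$ on $\ell^2(\Z^3)$, analytic in $k$. Define
\[
\chi_{k,q}(r)=\tfrac12e^{-|r|/4}\bigl(e^{iq\cdot r}+e^{i(k-q)\cdot r}\bigr),\qquad
w_kf=\int_{\T^3}\chi_{k,q}f(q)\,\eta(dq).
\]
The vectors $\chi_{k,q}\in\ell^2(\Z^3)$ depend smoothly on $(k,q)$, and
\[
h(k)=h_0(k)+w_k^*\widehat v(k)w_k .
\]
In the relative coordinate, $w_k^*w_k$ is multiplication by $e^{-|r|/2}$. We abbreviate it to $w^2$.

The fibre $H(K)$ of $H_3$ acts on the functions $\psi(p,q)$ that are symmetric in $p$, $q$ and $K-p-q$. Its free part is multiplication by
\[
\E_K(p,q)=\varepsilon(p)+\varepsilon(q)+\varepsilon(K-p-q).
\]
Define $Y=(Y_2,Y_3)$, with values in $L^2(\T^3;\ell^2(\Z^3))\oplus\ell^2(\Z^6)$, by
\[
(Y_2\psi)(p)=\sqrt3\,w_{K-p}\psi(p,\cdot),\qquad
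(Y_3\psi)(r)=e^{-|r|/6}\iint e^{i(p,q)\cdot r}\psi(p,q)\,\eta(dp)\eta(dq).
\]
The argument used for $V_2$ applies to $V_3$, now with diameter at least $(|r|+|r'|+|y|)/5$. It gives a bounded self-adjoint $\widehat v_3$ such that
\begin{equation}\label{eq:HK}
H(K)=\E_K+Y^*\bigl(\widehat v(K-\cdot)\oplus\widehat v_3\bigr)Y .
\end{equation}

\subsection{Occupation constraints}

Fix an integer $\bar n\ge1$. Let $\cX_m$ be the set of configurations of $m$ identical particles on $\Z^3$ with at most $\bar n$ on each site. The occupation-number vectors $|X\rangle$ identify $\ell^2(\cX_m)$ with a subspace of $\cH_m$. Denote the projection onto it by $\Pi_m$. For configurations with disjoint supports put $|X'\rangle\vee|X''\rangle=|X'+X''\rangle$, and extend this product bilinearly.

Let $A=(A_1,A_2,A_3)$ be bounded, self-adjoint, translation-invariant operators on the spaces $\ell^2(\cX_m)$. We say that $A$ has \emph{range $n$} if
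\begin{enumerate}[(a)]
\item $A|X\rangle$ is a combination of configurations supported within distance $n$ of $\supp X$;
\item $A|X'+X''\rangle=A|X'\rangle\vee|X''\rangle+|X'\rangle\vee A|X''\rangle$ whenever the supports of $X'$ and $X''$ are more than $2n$ apart.
\end{enumerate}
The Hamiltonian \eqref{eq:spin} has range $1$, and hence every larger range, with $\bar n=2S$.

\begin{lemma}[Removal of the constraint]\label{lem:embed}
Let $A(\mu)=\sum_{n\ge0}\mu^nA^{(n)}$, where $A^{(n)}$ has range $n+2$ and $\|A^{(n)}_m\|\le C^{n+1}$. For every $\Theta\in\R$ there is an analytic family of short-range systems, defined for small $|\mu|$, such that
\[
H_m(\mu)=A_m(\mu)\oplus A_m^\perp(\mu),\qquad A_m^\perp(\mu)\ge\Theta,
\]
with respect to $\cH_m=\Ran\Pi_m\oplus\Ran\Pi_m^\perp$.
\end{lemma}

\begin{proof}
Consider the following operators, which depend linearly on $A$:
\[
V_2^0=A_2-\Pi_2A_1^{[2]}\Pi_2,\qquad
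V_3^0=A_3-\Pi_3\bigl(A_1^{[3]}+(V_2^0)^{[3]}\bigr)\Pi_3 .
\]
Suppose first that $A$ has range $n$. By (b), $V_2^0|X\rangle=0$ if $\diam\supp X>2n$. A three-particle configuration of diameter greater than $4n$ splits into a pair $X'$ and a single particle $X''$ more than $2n$ apart. On this configuration, the operator subtracted in $V_3^0$ gives $A_2|X'\rangle\vee|X''\rangle+|X'\rangle\vee A_1|X''\rangle$. So $V_3^0$ annihilates it. By (a), the kernels of $A_1$, $V_2^0$ and $V_3^0$ vanish when the diameter of their arguments exceeds $6n$. Their $\|\cdot\|_*$ norms are thus at most $Ce^{6n}\max_m\|A_m\|$. For $A=A(\mu)$, these three operators are therefore analytic in $\|\cdot\|_*$ near $\mu=0$.

For a large constant $\Theta'$, set
\[
H_1=A_1,\qquad H_2=A_2+\Theta'\Pi_2^\perp,\qquad V_2=H_2-A_1^{[2]},\qquad H'=A_1^{[3]}+V_2^{[3]} .
\]
The projection $\Pi_2^\perp$ is supported on $x_1=x_2$, so $V_2$ is analytic in $\|\cdot\|_*$. Let $\Pi_{=}$ be the indicator of $x_1=x_2=x_3$, and set
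\[
H_3=A_3+\Pi_3^\perp(H'+\Theta'\Pi_{=})\Pi_3^\perp .
\]
Since $(\Pi_2^\perp)^{[3]}+\Pi_{=}\ge\Pi_3^\perp$, the second block is at least $\Theta$ when $\Theta'$ is large. Since $\Pi_2(V_2-V_2^0)\Pi_2=0$,
\[
V_3:=H_3-H'=V_3^0+\Theta'\Pi_{=}\Pi_3^\perp-\Pi_3H'\Pi_3^\perp-\Pi_3^\perp H'\Pi_3 .
\]
It remains to estimate $H'(x,y)$ for allowed $x$ and forbidden $y$. If $y_1=y_2=y_3$, each term of $H'$ has the required decay. Otherwise $\bar n=1$ and, say, $y_1=y_2$. The operator $H_2$ acting on particles $1,2$ and the operator $A_1$ acting on particle $3$ preserve this coincidence, so they do not contribute. The remaining terms are $V_2$ acting on the pairs $13$ and $23$. For each of them the spectator sits at $y_1=y_2$, so the relevant diameter is that of all six points. Hence $V_3$ is analytic in $\|\cdot\|_*$.
\end{proof}

\subsection{The doublon band of the Hubbard model}

The next reduction is the standard strong-coupling expansion \cite{Takahashi}. We derive its locality from the additivity of the effective Hamiltonian, as in \cite{BDL}.

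\begin{proposition}[Exact doublon Hamiltonian]\label{prop:doublon}
There is a series $A(\mu)$ as in Lemma~\ref{lem:embed}, with $\bar n=1$, that has the following properties.
\begin{enumerate}[(i)]
\item $A(0)$ is the Hamiltonian \eqref{eq:spin} with $S=\frac12$, $\Delta=1$, $D=0$ and $J_j=4t_j^2$.
\item For large $|U|$, the part of $H^{\mathrm{Hub}}(K)$ with spectrum between $5U/2$ and $7U/2$ is unitarily equivalent to the fibre of $3U+U^{-1}A_3(-1/U)$ at $K+(\pi,\pi,\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $\cF_m$, $m\le3$, put $Q=m-N_d$ and $\mu=-1/U$. Then
\[
H^{\mathrm{Hub}}=mU-U(Q+\mu T),\qquad\sigma(Q)\subset\{0,1,2,3\}.
\]
For small $|\mu|$ define
\[
P(\mu)=\frac1{2\pi i}\oint_{|z|=1/2}(z-Q-\mu T)^{-1}dz,\qquad
\cW=P(\mu)P_0\bigl(P_0P(\mu)P_0\bigr)^{-1/2},
\]
where $P_0=P(0)$. The operator $\cW$ maps $\Ran P_0$ unitarily onto $\Ran P(\mu)$. The Neumann and binomial series give
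\[
\cW^*(Q+\mu T)\cW=\sum_{n\ge1}\mu^nL^{(n)},\qquad\|L^{(n)}\|\le C^n .
\]
Each $L^{(n)}$ is a finite sum of products $f_0(Q)Tf_1(Q)\cdots Tf_n(Q)$. The same expression is valid for every pair of bounded self-adjoint operators $Q,T$ with $\sigma(Q)\subset\{0,1,2,3\}$. Here $T$ maps $\Ran P_0$ into $\{Q=1\}$, so $L^{(1)}=0$ and $L^{(2)}=-P_0T^2P_0$. We set $A^{(n)}=-L^{(n+2)}$.

Identify $\Ran P_0$ with $\ell^2(\cX_m)$ through the staggered pair basis of \cite{Yang},
\[
|X\rangle=\prod_{x\in X}(-1)^{|x|}c^*_{x\uparrow}c^*_{x\downarrow}\,|0\rangle .
\]
The signs shift the total quasi-momentum by $m(\pi,\pi,\pi)$. This proves (ii).

To compute $P_0T^2P_0$, note that after one hop only a hop along the same bond can restore $Q=0$. Let $\{x,y\}$ be a bond in direction $j$. It contributes nothing if both ends are occupied or both are empty. If only $x$ is occupied, it maps $|x\rangle$ to $2t_j^2(|x\rangle-|y\rangle)$. Its contribution is therefore $4t_j^2(\frac14-\mathbf S_x\cdot\mathbf S_y)$, which proves (i).

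It remains to show that $L^{(n)}$ has range $n$. Property (a) holds because each factor $T$ moves one electron by one step. For (b), perform the same construction on $\cF_{m'}\otimes\cF_{m''}$, with the operators $Q\otimes1+1\otimes Q$ and $T\otimes1+1\otimes T$. There $P_0$, $P(\mu)$ and $\cW$ are tensor products, so the $n$th coefficient is $L^{(n)}\otimes1+1\otimes L^{(n)}$. The exterior product $\cF_{m'}\otimes\cF_{m''}\to\cF_{m'+m''}$ intertwines the two hopping operators. It also intertwines the functions of $Q$, as long as the two groups of electrons occupy disjoint sets of sites. Groups that start more than $2n$ apart remain disjoint during $n$ hops. Since the pair creation operators commute, (b) follows.
\end{proof}

\section{Two-particle spectra and resonant quasi-momenta}\label{sec:pair}

We state the two-particle hypotheses as form inequalities, derive the threshold expansion from them, and verify them for magnons.

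\subsection{Resonant quasi-momenta}

\begin{definition}\label{def:res}
A quasi-momentum $K$ is \emph{resonant} for a short-range system if the following conditions hold.
\begin{itemize}
\item[(R1)] The function $\E_K$ has a unique minimum point. By symmetry this point is $(p_0,p_0)$ with $3p_0=K$. The Hessian $B=\nabla^2\varepsilon(p_0)$ is positive definite. We put $\tau=3\varepsilon(p_0)$.
\item[(R2)] There is $c>0$ such that $\varepsilon(p)+h(K-p)-\tau\ge c|p-p_0|\,w^2$ for all $p\in\T^3$.
\item[(R3)] There is no $c>0$ such that $h(2p_0)-2\varepsilon(p_0)\ge c\,w^2$.
\end{itemize}
\end{definition}

Assume (R1). Fix a constant $M\ge1+\sup_k\|\widehat v(k)\|+\|\widehat v_3\|$ and put $b(k)=(M-\widehat v(k))^{1/2}$, so that $1\le b(k)^2\le2M$. For $\delta\ge0$ define the compact nonnegative operators
\[
G(p,\delta)=\int_{\T^3}\frac{|\chi_{K-p,q}\rangle\langle\chi_{K-p,q}|}{\E_K(p,q)-\tau+\delta}\,\eta(dq),\qquad
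\beta(p,\delta)=b\,G(1+MG)^{-1}b,
\]
where $b=b(K-p)$. Let $\lambda(p,\delta)=\|\beta(p,\delta)\|$.

Put $k=K-p$ and $z=\tau-\delta-\varepsilon(p)$. For $\delta>0$, the resolvent identity gives
\[
\beta=bw_k\bigl(h_0(k)-z+Mw^2\bigr)^{-1}w_k^*b .
\]
Thus $\lambda$ is nonincreasing in $\delta$. Since $h(k)=h_0(k)+Mw^2-w_k^*b^2w_k$, we obtain, for $a\ge0$,
\begin{equation}\label{eq:equiv}
h(k)-z\ge a\,w_k^*b^2w_k\quad\Longleftrightarrow\quad\lambda(p,\delta)\le(1+a)^{-1}.
\end{equation}
This extends to $\delta=0$ by monotone convergence. Consequently (R2) and (R3) together are equivalent to
\begin{equation}\label{eq:R}
\lambda(p_0,0)=1,\qquad 1-\lambda(p,0)\ge c|p-p_0|\quad(p\in\T^3)
\end{equation}
for some $c>0$.

\subsection{Threshold asymptotics and persistence}

For $k$ near $k_0=2p_0$, write $k/2=p_0+(k-k_0)/2$. By (R1) and the symmetry $q\mapsto k-q$, this is the unique minimum point of $\varepsilon(q)+\varepsilon(k-q)$. For small $\kappa\ge0$ set
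\begin{equation}\label{eq:g}
g(k,\kappa)=\int_{\T^3}\frac{|\chi_{k,q}\rangle\langle\chi_{k,q}|\,\eta(dq)}{\varepsilon(q)+\varepsilon(k-q)-2\varepsilon(k/2)+\kappa^2},\qquad
\widetilde\beta(k,\kappa)=b\,g(1+Mg)^{-1}b,
\end{equation}
and $\Lambda(k,\kappa)=\|\widetilde\beta(k,\kappa)\|$. The equivalence \eqref{eq:equiv} holds also for $\Lambda$, with $z=2\varepsilon(k/2)-\kappa^2$. For small $x$ and $\delta$ we have $\beta(p_0+x,\delta)=\widetilde\beta(k_0-x,\kappa)$, where
\begin{equation}\label{eq:kappa}
\kappa^2=\delta+\varepsilon(p_0+x)+2\varepsilon(p_0-x/2)-\tau=\delta+\tfrac34\langle Bx,x\rangle+O(|x|^3).
\end{equation}
By Lemma~\ref{lem:sqrt}, $\widetilde\beta$ is $C^1$ up to $\kappa=0$, and
\begin{equation}\label{eq:dkappa}
\partial_\kappa\widetilde\beta(k_0,0)=-\frac{|\chi_*\rangle\langle\chi_*|}{4\pi\sqrt{\det B}},\qquad
\chi_*=b(k_0)\bigl(1+Mg(k_0,0)\bigr)^{-1}\chi_{k_0,p_0}.
\end{equation}

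\begin{lemma}[Threshold expansion]\label{lem:expand}
Let $K$ be resonant. Then $1$ is a simple eigenvalue of $\beta(p_0,0)$, and its normalized eigenvector $\varphi$ satisfies $\langle\varphi,\chi_*\rangle\ne0$. Put
\begin{equation}\label{eq:theta}
\gamma=\frac{|\langle\varphi,\chi_*\rangle|^2}{4\pi\sqrt{\det B}},\qquad
\vartheta=\gamma^{-1}\bigl|(\tfrac34B)^{-1/2}\nabla_k\Lambda(k_0,0)\bigr| .
\end{equation}
Then $\vartheta<1$. With $\xi=\mathsf O(\frac34B)^{1/2}x$ for a suitable rotation $\mathsf O$,
\begin{equation}\label{eq:expand}
1-\lambda(p_0+x,\delta)=\gamma\bigl(\sqrt{\delta+|\xi|^2}-\vartheta\xi_3\bigr)+o\bigl(\sqrt{\delta+|\xi|^2}\bigr)
\end{equation}
as $(x,\delta)\to0$. Moreover, for all $p\in\T^3$ and all small $\delta\ge0$,
\begin{equation}\label{eq:lower}
1-\lambda(p,\delta)\ge c\sqrt{\delta+|p-p_0|^2}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that a unit eigenvector $\varphi$ with eigenvalue $1$ is orthogonal to $\chi_*$. By \eqref{eq:kappa} and \eqref{eq:dkappa}, the quantity $1-\langle\varphi,\beta(p_0+x,0)\varphi\rangle$ is then a linear function of $x$, up to $o(|x|)$. By \eqref{eq:R} it is at least $c|x|$. Adding these inequalities for $x$ and $-x$ gives a contradiction. The eigenspace therefore meets $\chi_*^\perp$ only in zero, so it is one-dimensional.

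An isolated simple eigenvalue of a $C^1$ family is $C^1$. Hence $\Lambda$ is $C^1$ near $(k_0,0)$, with $\partial_\kappa\Lambda(k_0,0)=-\gamma$. Taylor's formula and \eqref{eq:kappa} give \eqref{eq:expand}, and \eqref{eq:R} then forces $\vartheta<1$. For $p$ near $p_0$, \eqref{eq:lower} follows from \eqref{eq:expand}. For the other $p$ it follows from \eqref{eq:R} and monotonicity in $\delta$.
\end{proof}

The inequality $\vartheta<1$ corresponds to the strict transversality condition of \cite{Lakaev26}. When $\vartheta>0$, a change of $K$ can compensate for any small change of the Hamiltonian.

\begin{proposition}[Persistence]\label{prop:persist}
Consider an analytic family of short-range systems with parameter $\mu$. Suppose that $K_0$ is resonant at $\mu=0$, with $\vartheta>0$. Then, for all small $|\mu|$, there is a nonempty smooth surface near $K_0$ that consists of resonant quasi-momenta with $\vartheta\in(0,1)$.
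\end{proposition}

\begin{proof}
We use one constant $M$ for the whole family. A unique nondegenerate minimum persists under small $C^2$ perturbations. So (R1) holds for $(\mu,K)$ near $(0,K_0)$, and by symmetry the common momentum at the minimum is $p_K=p_0+(K-K_0)/3$.

By Lemmas~\ref{lem:sqrt} and~\ref{lem:expand}, $\Lambda_\mu(k,\kappa)$ is $C^1$ in all its variables near $(0,k_0,0)$, and $\Lambda_\mu(k,0)$ is smooth. Since $\nabla_k\Lambda_0(k_0,0)\ne0$, the equation
\[
\Lambda_\mu(2p_K,0)=1
\]
defines a nonempty smooth surface in any small neighbourhood of $K_0$, provided that $|\mu|$ is small enough.

On this surface \eqref{eq:expand} holds around $p_K$, with $\gamma$ and $\vartheta$ close to their initial values. The remainder is uniform, because the derivatives of $\Lambda$ are uniformly continuous. Thus $1-\lambda(p,0)\ge c|p-p_K|$ for $|p-p_K|\le r$, with $c,r>0$ independent of $(\mu,K)$. On the set $|p-p_0|\ge r/2$, the function $\lambda(p,0)$ is jointly continuous in $(p,\mu,K)$, and it is less than $1$ at $(\mu,K)=(0,K_0)$. After shrinking the neighbourhood we obtain \eqref{eq:R}.
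\end{proof}

\subsection{The two-magnon fibre}

We regard \eqref{eq:spin} as a short-range system by Lemma~\ref{lem:embed}, with $\Theta$ large. The block $A_2^\perp$ reduces $w^2$ and satisfies (R2) trivially. It is therefore enough to consider the physical block.

Take $k\in[-\pi,\pi]^3$ and put $\alpha_j=\cos(k_j/2)\in[0,1]$. Write the two-magnon wave function as $e^{ik\cdot(x_1+x_2)/2}f(x_1-x_2)$. The function $f$ is even, and $f(0)=0$ if $S=\frac12$. The spin matrix elements give
\[
\varepsilon(p)=2S\sum_jJ_j(\Delta-\cos p_j).
\]
The matrix element of $h(k)$ between $r$ and $r+e_j$ is $-2SJ_j\alpha_j$, multiplied by $\rho=(1-\frac1{2S})^{1/2}$ if the bond touches the origin. The diagonal element is $\sum_jJ_j\Delta(4S-\mathbf 1_{r=\pm e_j})-2D\mathbf 1_{r=0}$. Define
\[
\cD_j[f]=2S\sum_{r\ne0,-e_j}|f(r+e_j)-f(r)|^2+4S\,|\rho f(e_j)-f(0)|^2 .
\]
Then
\begin{equation}\label{eq:form}
\langle f,h(k)f\rangle=\sum_jJ_j\Bigl\{\alpha_j\cD_j[f]+(\Delta-\alpha_j)\bigl(4S\|f\|^2-2|f(e_j)|^2\bigr)\Bigr\}-2D|f(0)|^2 .
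\end{equation}
The off-diagonal elements are nonpositive, and the diagonal does not depend on $\alpha$. This gives the following comparison principle:
\begin{itemize}
\item[(C)] the form \eqref{eq:form} does not increase when $f$ is replaced by $|f|$ and some of the $\alpha_j$ are replaced by $1$.
\end{itemize}

\subsection{Resonance at critical spin anisotropy}

\begin{proposition}\label{prop:aniso}
Under the assumptions of Theorem~\ref{thm:magnon}(i), the quasi-momentum $K=0$ is resonant, and $\vartheta=0$.
\end{proposition}

\begin{proof}
Condition (R1) holds with $p_0=0$. Let $\fq$ be the form of $h(0)-2\varepsilon(0)$:
\[
\fq[f]=\sum_j\bigl(\cD_j[f]-2(\Delta-1)|f(e_j)|^2\bigr)-2D|f(0)|^2 .
\]
Let $\cG$ be the Green function of the simple random walk on $\Z^3$. It is harmonic away from the origin, with $\cG(0)=W$, $\cG(e_j)=W-1$ and $\cG(r)\asymp(1+|r|)^{-1}$; see \cite{Spitzer}. Put
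\[
\Phi(r)=\cG(r)\quad(r\ne0),\qquad\Phi(0)=\frac{6S\rho\,(W-1)}{6S-D}.
\]
Then $(h(0)-2\varepsilon(0))\Phi$ vanishes at $r=0$ and for $|r|\ge2$. At $|r|=1$ it equals
\[
2S-\Bigl(\frac{(2S-1)D}{6S-D}+\Delta-1\Bigr)(W-1),
\]
which is zero by \eqref{eq:curve}. Hence, for finitely supported $f=\Phi u$, the ground-state representation gives
\begin{equation}\label{eq:gsr}
\fq[f]=\sum_{\{r,r'\}}|h(0;r,r')|\,\Phi(r)\Phi(r')\,|u(r)-u(r')|^2\asymp\sum_{\{r,r'\}}\frac{|u(r)-u(r')|^2}{(1+|r|)^2}.
\end{equation}
The sums run over nearest-neighbour bonds, omitting those at the origin if $S=\frac12$. The choice $u=(1-|r|/L)_+$ gives $\fq[f]=O(1/L)$, while $f(e_1)\to W-1$. This proves (R3).

For (R2) we average over random paths, using P\'olya's urn as in \cite{LP}. Start the urn with one ball of each of three colours, and let $r_n-e_1$ list the numbers of draws of each colour after $n$ steps. This vector is uniformly distributed over its $(n+1)(n+2)/2$ possible values. So the path $(r_n)$ avoids the origin and visits a site $r$ with probability at most $C(1+|r|)^{-2}$. Telescoping $|u(r_n)|^2$ along the path gives, for $0\le\kappa\le1$,
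\[
\kappa|u(e_1)|^2\le\sum_n|u(r_{n+1})-u(r_n)|^2+\kappa^2\sum_n|u(r_n)|^2 .
\]
Taking expectations, we obtain $\kappa|f(e_1)|^2\le C(\fq[f]+\kappa^2\|f\|^2)$. Next, applying \eqref{eq:gsr} along a shortest admissible path from $e_1$ to $r$ gives
\[
|f(r)|^2\le C(1+|r|)^3\bigl(|f(e_1)|^2+\fq[f]\bigr).
\]
Together these yield
\[
\fq[f]+\kappa^2\|f\|^2\ge c\kappa\langle f,w^2f\rangle,
\]
which extends to all square-summable $f$ by density. Since $\varepsilon(p)-\varepsilon(0)\ge c|p|^2$, (R2) follows from (C). Finally, reflection symmetry makes $\Lambda$ even in $k$, so $\vartheta=0$.
\end{proof}

\subsection{Resonance without spin anisotropy}

Now let $\Delta=1$ and $D=0$. After rescaling and permuting the axes, we may assume that $1=J_1\ge J_2\ge J_3$. For $\alpha>0$ and $\zeta\ge0$, define
\[
\fq_{\alpha,\zeta}[f]=\alpha\cD_1[f]+J_2\cD_2[f]+J_3\cD_3[f]+\zeta\|f\|^2,\qquad
\capa(\alpha,\zeta)=\inf_{f(e_1)=1}\fq_{\alpha,\zeta}[f].
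\]
For $k=(k_1,0,0)$ and $\alpha=\cos(k_1/2)$, formula \eqref{eq:form} reads
\begin{equation}\label{eq:axis}
\langle f,(h(k)-2\varepsilon(k/2))f\rangle=\fq_{\alpha,0}[f]-2(1-\alpha)|f(e_1)|^2 .
\end{equation}
The motion of the pair thus produces a rank-one attraction. The following estimate is proved in Appendix~\ref{app:tech}. What matters is that $c_1$ does not depend on $J_2$ or $J_3$.

\begin{lemma}[Capacity estimates]\label{lem:cap}
Let $\frac12\le\alpha\le1$ and $0\le\zeta\le1$.
\begin{enumerate}[(i)]
\item $\fq_{\alpha,\zeta}[f]\ge c\langle f,w^2f\rangle$, with $c>0$ depending only on $S$ and $J$.
\item $\capa(\alpha,\zeta)\ge\capa(\alpha,0)+c_1\sqrt\zeta$, with $c_1>0$ depending only on $S$.
\item $\capa(1,0)\to0$ as $J_3\to0$, uniformly in $J_2\le1$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:iso}
There is $c_S>0$ such that, if $J_3\le c_S$, some quasi-momentum $K=(3a,0,0)$ is resonant with $\vartheta>0$.
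\end{proposition}

\begin{proof}
The function $\capa(\cdot,0)$ is positive, nondecreasing and concave on $(0,\infty)$, hence continuous. For small $J_3$, Lemma~\ref{lem:cap}(iii) therefore gives a solution $\alpha_*=\cos a$ of
\[
\capa(\alpha_*,0)=2(1-\alpha_*).
\]
The number $a>0$ tends to zero with $J_3$, uniformly in $J_2$. All smallness conditions on $a$ below depend only on $S$. Put $p_0=(a,0,0)$, $K=3p_0$ and $\tau=6S(1-\cos a)$.

\emph{Condition (R1).} The minimization of $\E_K$ separates into the three coordinates. In the second and third, all momenta must vanish. In the first, each momentum $y$ of a minimizer satisfies $1-\cos y\le3(1-\cos a)$, so $|y|\le2a$. The three momenta then add up to $3a$ as real numbers. By strict convexity they all equal $a$. The Hessian of $\varepsilon$ at $p_0$ is positive definite.

\emph{Condition (R3).} Insert a minimizing sequence for $\capa(\alpha_*,0)$ into \eqref{eq:axis}. The form tends to zero, while $f(e_1)=1$.

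\emph{Condition (R2).} By \eqref{eq:form}, $h(k)\ge0$ for all $k$. Hence (R2) holds on the set where $\varepsilon(p)\ge\frac76\tau$. For the remaining $p$ we have $|p_1|\le2a$. Write $p_1=a+x$ and $\alpha=\cos(a-x/2)$. By (C),
\begin{equation}\label{eq:reduce}
\langle f,(\varepsilon(p)+h(K-p)-\tau)f\rangle\ge\fq_{\alpha,\zeta}[|f|]-2(1-\alpha)|f(e_1)|^2
\ge\Bigl(1-\frac{2(1-\alpha)}{\capa(\alpha,\zeta)}\Bigr)\fq_{\alpha,\zeta}[|f|],
\end{equation}
where $\zeta=\varepsilon(p)+4S(1-\alpha)-\tau$. For small $a$, Taylor's formula gives
\[
\tfrac38x^2\le\zeta\le1,\qquad\zeta\ge c(J)|p-p_0|^2,\qquad|\alpha-\alpha_*|\le2a|x| .
\]
Comparison of the forms gives
\[
\capa(\alpha,0)\ge\min(1,\alpha/\alpha_*)\capa(\alpha_*,0)\ge2(1-\alpha_*)-2|\alpha-\alpha_*| .
\]
By Lemma~\ref{lem:cap}(ii), for small $a$,
\[
\capa(\alpha,\zeta)-2(1-\alpha)\ge c_1\sqrt\zeta-8a|x|\ge\tfrac12c_1\sqrt\zeta .
\]
The capacity is bounded above, as one sees by testing with the indicator of $\{\pm e_1\}$. So the last factor in parentheses in \eqref{eq:reduce} is at least $c\sqrt\zeta$. Now (R2) follows from Lemma~\ref{lem:cap}(i).

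\emph{Positivity of $\vartheta$.} Let $k=(2a-x,0,0)$ with $x>0$ small. Then $\alpha-\alpha_*\ge cx$ and $\capa(\alpha,0)\ge2(1-\alpha_*)$. Arguing as in \eqref{eq:reduce}, we find from \eqref{eq:axis} that $h(k)-2\varepsilon(k/2)\ge cx\,w^2$. By \eqref{eq:equiv}, $1-\Lambda(k,0)\ge cx$. Hence $\nabla_k\Lambda(2p_0,0)\ne0$.
\end{proof}

\section{Efimov asymptotics}\label{sec:efimov}

We follow Sobolev's method \cite{Sobolev}, in its lattice form \cite{ALM,Lakaev26}. An additional resolvent expansion deals with the repulsive part of the interaction.

\subsection{Statement of the general theorem}

For $0\le\vartheta<1$ and $u\in\R$, let $\cM_\vartheta(u)$ be the operator on $L^2(\Sph^2)$, with surface measure, whose kernel is
\begin{equation}\label{eq:model}
\cM_\vartheta(u;\omega,\omega')=\frac2{\sqrt3\,\pi^2}\,\frac{(1-\vartheta\omega_3)^{-1/2}(1-\vartheta\omega_3')^{-1/2}}{2\cosh u+\omega\cdot\omega'} .
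\end{equation}

\begin{definition}[Counting coefficient]
Put $\widehat\cM_\vartheta(s)=\int_\R e^{-isu}\cM_\vartheta(u)\,du$ and
\begin{equation}\label{eq:U}
\cU(\vartheta)=\frac1{4\pi}\int_\R n\bigl(1,\widehat\cM_\vartheta(s)\bigr)\,ds .
\end{equation}
\end{definition}

\begin{theorem}[Efimov effect at a resonant quasi-momentum]\label{thm:general}
Let $K$ be resonant for a short-range system. Then $\inf\sess(H(K))=\tau$, and the number $N(\delta)$ of eigenvalues of $H(K)$ below $\tau-\delta$ satisfies
\[
N(\delta)=\cU(\vartheta)|\log\delta|+o(|\log\delta|),\qquad\delta\downarrow0 .
\]
\end{theorem}

In the proof, $N(\delta)$ stands for the rank of the spectral projection of $H(K)$ for $(-\infty,\tau-\delta)$. The symbol $O_2(1)$ denotes an operator whose Hilbert--Schmidt norm stays bounded as $\delta\downarrow0$. We write $p=p_0+x$ and $q=p_0+y$, with $x,y\in[-\pi,\pi]^3$. By (R1),
\begin{equation}\label{eq:Elower}
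\E_K(p,q)-\tau+\delta\ge c\,(\delta+|x|^2+|y|^2).
\end{equation}

\subsection{Birman--Schwinger reduction}

Set $\Gamma=Y(\E_K-\tau+\delta)^{-1}Y^*\ge0$. The adjoint $Y_2^*$ is a sum over the three choices of spectator. One choice contributes multiplication by $G(p,\delta)$ to $\Gamma$, and the other two contribute equal terms. Thus $\Gamma=G+\Xi$, where $G=G(\cdot,\delta)\oplus0$ and the block $\Xi_{22}$ has the kernel
\[
\Xi_{22}(p,q)=\frac{2\,|\chi_{K-p,q}\rangle\langle\chi_{K-q,p}|}{\E_K(p,q)-\tau+\delta}.
\]
The other blocks of $\Xi$ are those of $\Gamma$. Put
\[
b=b(K-\cdot)\oplus(M-\widehat v_3)^{1/2},\qquad Z=(1+MG)^{-1},\qquad\beta=bGZb=\beta(\cdot,\delta)\oplus0 .
\]
For small $\delta>0$, \eqref{eq:lower} gives $\|\beta\|<1$. We may therefore define $F=(1-\beta)^{-1/2}bZ$. On the second summand $F$ is a fixed bounded operator. On the first it is multiplication by an operator function $F(p)$, and
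\begin{equation}\label{eq:F}
\|F(p)\|^2\le C(\delta+|x|^2)^{-1/2}.
\end{equation}

\begin{proposition}[Counting identity]\label{prop:BS}
For small $\delta>0$ there is a compact self-adjoint operator $\mathbf T(\delta)$ such that
\[
N(\delta)=n(1,\mathbf T(\delta)),\qquad\mathbf T(\delta)=(F\Xi_{22}F^*\oplus0)+O_2(1).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:HK},
\[
H(K)-\tau+\delta=(\E_K-\tau+\delta+MY^*Y)-Y^*b^2Y .
\]
The operator in parentheses is at least $\delta$. The Birman--Schwinger principle and the resolvent identity give $N(\delta)=n(1,b\Gamma(1+M\Gamma)^{-1}b)$. Expanding the resolvent twice around $G$ yields
\[
\Gamma(1+M\Gamma)^{-1}=GZ+Z\Xi Z-MZ\Xi(1+M\Gamma)^{-1}\Xi Z .
\]
Consequently,
\[
b\Gamma(1+M\Gamma)^{-1}b-1=(1-\beta)^{1/2}(\mathbf T-1)(1-\beta)^{1/2},
\]
where
\[
\mathbf T=F\Xi F^*-M(F\Xi)(1+M\Gamma)^{-1}(F\Xi)^* .
\]
An invertible congruence preserves the dimension of the positive spectral subspace. This proves the counting identity.

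By \eqref{eq:Elower} and \eqref{eq:F},
\[
\|F\Xi_{22}\|_2^2\le C\iint\frac{dx\,dy}{|x|\,(|x|^2+|y|^2)^2}\le C\int\frac{dx}{|x|^2}<\infty .
\]
For fixed $p$, the map $u\mapsto(\Xi_{23}u)(p)$ is an integral over $q$ of rank-one operators of norm at most $C|y|^{-2}$. Its trace norm is therefore bounded uniformly in $p$ and $\delta$. The same argument, with an integral over $(p,q)$, bounds $\Xi_{33}$. Since $|x|^{-1}$ is integrable, $F\Xi_{23}$, $\Xi_{32}$ and $\Xi_{33}$ are all $O_2(1)$. It follows that $F\Xi=O_2(1)$ and that $F\Xi F^*=(F\Xi_{22}F^*\oplus0)+O_2(1)$. Finally, $0\le(1+M\Gamma)^{-1}\le1$, so the second term of $\mathbf T$ is $O_2(1)$.
\end{proof}

\subsection{Reduction to the logarithmic model}

Let $\mathsf M_L$ be the operator on $L^2((0,L);L^2(\Sph^2))$ with kernel $\cM_\vartheta(u-u')$.

\begin{proposition}[Homogeneous approximation]\label{prop:hom}
For every $\epsilon>0$ and all small $\delta$,
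\[
F\Xi_{22}F^*=\mathbf M+\mathbf R+O_2(1),\qquad\|\mathbf R\|\le\epsilon,
\]
with self-adjoint terms. Here $\mathbf M$ is unitarily equivalent to $\mathsf M_L\oplus0$, and $L=\frac12|\log\delta|+O(1)$.
\end{proposition}

\begin{proof}
The kernel of $F\Xi_{22}F^*$ is
\begin{equation}\label{eq:kernel}
\frac{2\,|F(p)\chi_{K-p,q}\rangle\langle F(q)\chi_{K-q,p}|}{\E_K(p,q)-\tau+\delta}.
\end{equation}
Let $\xi,\xi'$ correspond to $x,y$ as in Lemma~\ref{lem:expand}. For large $R$ and small $r$, put $\Omega=\{R\sqrt\delta<|\xi|<r\}$. By \eqref{eq:Elower} and \eqref{eq:F}, the part of the kernel outside $\Omega\times\Omega$ has squared Hilbert--Schmidt norm at most
\[
C\int_{\xi\notin\Omega}\frac{dx}{(\delta+|x|^2)^{1/2}}\int_{\R^3}\frac{dy}{|y|\,(\delta+|x|^2+|y|^2)^2}
\le C\int_{\xi\notin\Omega}\frac{dx}{(\delta+|x|^2)^{3/2}} .
\]
For fixed $R$ and $r$ this is bounded uniformly in $\delta$.

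As $(x,y,\delta)\to0$, the top spectral projection of $\beta(p,\delta)$ tends to $|\varphi\rangle\langle\varphi|$, while the rest of the spectrum stays away from $1$. Hence
\[
F(p)\chi_{K-p,q}=(1-\lambda(p,\delta))^{-1/2}\bigl(\langle\varphi,\chi_*\rangle\varphi+o(1)\bigr).
\]
In addition,
\[
\E_K(p,q)-\tau=\tfrac43\bigl(|\xi|^2+\xi\cdot\xi'+|\xi'|^2\bigr)(1+o(1)),\qquad
\eta(dq)=\frac{(4/3)^{3/2}\,d\xi'}{(2\pi)^3\sqrt{\det B}} .
\]
Insert these relations and \eqref{eq:expand} into \eqref{eq:kernel}. By \eqref{eq:theta}, the factors $|\langle\varphi,\chi_*\rangle|^2$ and $\det B$ cancel. On $\Omega\times\Omega$ the kernel with respect to $d\xi'$ becomes $\mathsf m(\xi,\xi')\bigl(|\varphi\rangle\langle\varphi|+\mathsf r(\xi,\xi')\bigr)$, where
\[
\mathsf m(\xi,\xi')=\frac2{\sqrt3\,\pi^2}\,\frac{(|\xi|-\vartheta\xi_3)^{-1/2}(|\xi'|-\vartheta\xi_3')^{-1/2}}{|\xi|^2+\xi\cdot\xi'+|\xi'|^2}.
\]
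Since $\vartheta<1$, the quantity $\sup\|\mathsf r\|$ tends to zero as $R\to\infty$ and $r\to0$, uniformly in $\delta$.

The unitary substitution $f\mapsto e^{3u/2}f(e^u\omega)$ turns $\mathsf m$ into the convolution kernel \eqref{eq:model}. It maps $\Omega$ onto an interval of length $L=\log(r/(R\sqrt\delta))$. In particular, the positive kernel $\mathsf m$ defines an operator of norm at most $\int\|\cM_\vartheta(u)\|\,du<\infty$. The term containing $\mathsf r$ therefore has norm at most $C\sup\|\mathsf r\|$. This is at most $\epsilon$ for suitable $R$ and $r$.
\end{proof}

\subsection{Positivity of the Efimov coefficient}

\begin{proposition}\label{prop:U}
One has $\cU(0)=s_0/(2\pi)$, and $\cU(0)<\cU(\vartheta)<\infty$ for $0<\vartheta<1$.
\end{proposition}

\begin{proof}
Finiteness is part of Lemma~\ref{lem:szego}. By the Funk--Hecke formula, $\widehat\cM_0(s)$ acts on the spherical harmonics of degree $l$ as multiplication by
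\[
\nu_l(s)=\frac2{\sqrt3\,\pi}\int_\R e^{-isu}\int_{-1}^1\frac{P_l(t)\,dt}{\cosh u+t/2}\,du .
\]
Let $l\ge1$ and expand the integrand in powers of $t$. The term of order zero vanishes. For $n\ge1$ we have $\int_{-1}^1|t^nP_l|\,dt\le1$ and $\int_\R\cosh^{-n-1}u\,du\le2$. Hence $|\nu_l|\le4/(\sqrt3\,\pi)<1$.

For $l=0$, put $t=2\cos\phi$ and use
\[
\int_\R\frac{e^{-isu}\,du}{\cosh u+\cos\phi}=\frac{2\pi\sinh(s\phi)}{\sin\phi\,\sinh(\pi s)} .
\]
This gives
\[
\nu_0(s)=\frac{8\sinh(\pi s/6)}{\sqrt3\,s\cosh(\pi s/2)}=\frac8{\sqrt3}\,\frac{\tanh(\pi s/6)}{s\,(2\cosh(\pi s/3)-1)} .
\]
This function decreases strictly in $|s|$ and equals $1$ at $\pm s_0$. Thus $\cU(0)=s_0/(2\pi)$.

For $\vartheta>0$, test with $f=(1-\vartheta\omega_3)^{1/2}$. Then $\|f\|^2=4\pi$ and $\widehat\cM_\vartheta(s)f=\nu_0(s)/f$. The Rayleigh quotient of $f$ is $\nu_0(s)$, and $f$ is not an eigenvector. So the largest eigenvalue of $\widehat\cM_\vartheta(s)$ exceeds $\nu_0(s)$. By continuity it exceeds $1$ on an open interval containing $[-s_0,s_0]$.
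\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We use Weyl's inequality $n(a+a',X+X')\le n(a,X)+n(a',X')$ and the bound $n(\epsilon,X)\le\epsilon^{-2}\|X\|_2^2$. For fixed $\epsilon\in(0,\frac12)$, Propositions~\ref{prop:BS} and~\ref{prop:hom} give
\[
n(1+2\epsilon,\mathsf M_L)-O(1)\le N(\delta)\le n(1-2\epsilon,\mathsf M_L)+O(1).
\]
Divide by $|\log\delta|$, apply Lemma~\ref{lem:szego}, and let $\epsilon\to0$. This proves the counting law. In particular $N(\delta)$ is finite, so there is no essential spectrum below $\tau$. By Proposition~\ref{prop:U}, $N(\delta)\to\infty$, so $\tau$ belongs to the essential spectrum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:magnon}]
For large $\Theta$, the block $A_3^\perp$ in Lemma~\ref{lem:embed} has no spectrum below $\tau+1$. It does not affect the count. Part (i) now follows from Proposition~\ref{prop:aniso} and Theorem~\ref{thm:general}. For part (ii), take the quasi-momentum given by Proposition~\ref{prop:iso}. Proposition~\ref{prop:persist}, applied to the constant family, extends it to a surface of resonant quasi-momenta. Theorem~\ref{thm:general} applies at each of them.
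\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubbard}]
Take $c_0=\sqrt{c_S}$ with $S=\frac12$, and rescale the energy so that $\max_jt_j=\frac12$. Proposition~\ref{prop:doublon} and Lemma~\ref{lem:embed}, with $\Theta$ large, give an analytic family of short-range systems. At $\mu=0$ it is the ferromagnet of Proposition~\ref{prop:iso}. By Proposition~\ref{prop:persist}, it has a surface of resonant quasi-momenta at $\mu=-1/U$, for all large $|U|$. Let $\Sigma_U$ be the translate of this surface by $(\pi,\pi,\pi)$.

Fix $K\in\Sigma_U$. Let $\tau$ be the corresponding threshold, which is bounded uniformly in $U$, and put $E_*=3U+\tau/U$. We apply Proposition~\ref{prop:doublon}(ii) and Theorem~\ref{thm:general}. They show that $E_*$ lies in the essential spectrum and that the spectrum strictly between $5U/2$ and $E_*$ is discrete. The number of these eigenvalues at distance greater than $\delta$ from $E_*$ is $N(|U|\delta)$. This gives \eqref{eq:law}.

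It remains to see that the gap is bounded. Let $|U|>4\|T\|$. The spectrum lies within distance $\|T\|$ of $\{0,U,2U,3U\}$, so $5U/2$ is in the resolvent set. By continuity in $\mu$, the spectral projection near $2U$ has the same rank as the projection onto $\{Q=1\}$ in the fibre. This rank is infinite. Hence there is essential spectrum within distance $\|T\|$ of $2U$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exp}]
Let $\widetilde N(\delta)=\#\{n:\delta_n>\delta\}$. Then $\widetilde N(\delta_n)<n\le\widetilde N(\delta_n/2)$. By \eqref{eq:law}, $n/|\log\delta_n|\to\cU(\vartheta)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Some spatial anisotropy is needed for Proposition~\ref{prop:iso}. Suppose that $\Delta=1$, $D=0$ and $J_1=J_2=J_3=1$. At a minimum point $(p_0,p_0)$ of $\E_K$, each coordinate of $p_0$ lies in $[-\pi/3,\pi/3]$, since otherwise a shift by $2\pi/3$ would lower the energy. Thus $\alpha_j\ge\frac12$, and the form of $h(2p_0)-2\varepsilon(p_0)$ is at least $\frac12\sum_j(\cD_j[f]-2|f(e_j)|^2)$. On the other hand, \eqref{eq:gsr} with $D=0$ gives
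\[
\sum_j\cD_j[f]\ge\frac{2S}{W-1}\sum_j2|f(e_j)|^2,\qquad\frac{2S}{W-1}>1 .
\]
By Lemma~\ref{lem:cap}(i), condition (R3) fails. Whether the Hubbard model with $t_1=t_2=t_3$ has an Efimov effect, at intermediate coupling or with more electrons, remains open.

We have not computed the constants $c_0$, $c_S$ and $U_0$. Corollary~\ref{cor:exp} identifies Efimov's scale factor through the $n$th roots of the binding energies. The convergence of consecutive ratios, which is also predicted in \cite{NKB}, is not proved here.

\appendix
\section{Eigenvalue counting for truncated convolutions}

The following lemma is of the type used in \cite{Sobolev}. The proof by periodization follows \cite{Lakaev26}.

\begin{lemma}\label{lem:szego}
For $a>0$, the integral $I(a)=\frac1{2\pi}\int_\R n(a,\widehat\cM_\vartheta(s))\,ds$ is finite and continuous in $a$. Moreover, $n(a,\mathsf M_L)/L\to I(a)$ as $L\to\infty$.
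\end{lemma}

\begin{proof}
We have $\|\cM_\vartheta(u)\|_2\le Ce^{-|u|}$. So $\widehat\cM_\vartheta$ is analytic in the strip $|\operatorname{Im}s|<1$. On the real line it is self-adjoint, bounded in Hilbert--Schmidt norm, and tends to zero at infinity. By the analytic Fredholm theorem, a given $a>0$ is an eigenvalue of $\widehat\cM_\vartheta(s)$ for only finitely many real $s$. Hence $s\mapsto n(a,\widehat\cM_\vartheta(s))$ is a step function with compact support. Dominated convergence shows that $I$ is continuous.

Replace the kernel of $\mathsf M_L$ by its periodization $\sum_{j\in\Z}\cM_\vartheta(u-u'+jL)$. For $L\ge1$, the change in the kernel has Hilbert--Schmidt norm at most $Ce^{-(L-|u-u'|)}$. The change in the operator is therefore bounded in Hilbert--Schmidt norm, uniformly in $L$. Fourier series show that the periodized operator is unitarily equivalent to $\bigoplus_{j\in\Z}\widehat\cM_\vartheta(2\pi j/L)$. Its count at level $a$, divided by $L$, is a Riemann sum for $I(a)$. Weyl's inequality and the continuity of $I$ complete the proof.
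\end{proof}

\section{Technical lemmas}\label{app:tech}

\subsection{The pair resolvent at its threshold}

\begin{lemma}\label{lem:sqrt}
Assume (R1). The operator $g(k,\kappa)$ in \eqref{eq:g} is $C^1$ in norm for $k$ near $k_0$ and small $\kappa\ge0$, and $g(k,0)$ is smooth. Furthermore,
\[
\partial_\kappa g(k_0,0)=-\frac{|\chi_{k_0,p_0}\rangle\langle\chi_{k_0,p_0}|}{4\pi\sqrt{\det B}} .
\]
For an analytic family, the regularity statements hold jointly in $\mu$.
\end{lemma}

\begin{proof}
At $\kappa=0$, the denominator in \eqref{eq:g} vanishes only at $q=k/2$, where it has a nondegenerate minimum. The Morse lemma with parameters gives local coordinates $y$ in which it equals $|y|^2$. Using a partition of unity, we can write $g$ as the sum of a smooth function of $(\mu,k,\kappa^2)$ and an integral
\[
\int_{\R^3}\frac{\Psi(\mu,k,y)}{|y|^2+\kappa^2}\,dy .
\]
Here $\Psi$ is smooth, operator valued, and compactly supported in $y$. At $(\mu,k)=(0,k_0)$ the quadratic part of the denominator is $\langle B(q-p_0),q-p_0\rangle$. Therefore
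\[
\Psi(0,k_0,0)=(2\pi)^{-3}(\det B)^{-1/2}|\chi_{k_0,p_0}\rangle\langle\chi_{k_0,p_0}| .
\]
Derivatives in $(\mu,k)$ may be taken under the integral and are continuous up to $\kappa=0$. The derivative in $\kappa$ equals
\[
-2\int_{\R^3}\frac{\Psi(\mu,k,\kappa y)}{(1+|y|^2)^2}\,dy .
\]
It is continuous up to $\kappa=0$, where it takes the value $-2\pi^2\Psi(\mu,k,0)$.
\end{proof}

\subsection{Proof of the capacity estimates}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
Put $J_j'=J_j+\zeta$, so that $1\le J_1'\le2$. Unless stated otherwise, constants depend only on $S$.

(i) Let $\widetilde f$ agree with $f$ on the half-space $r_1\ge1$, and extend it by the reflection $r_1\mapsto1-r_1$. Keeping only the sites and bonds of this half-space, we obtain
\[
\fq_{\alpha,\zeta}[f]\ge c\int_{[-\pi,\pi]^3}\Bigl(\sum_jJ_j'q_j^2\Bigr)\Bigl|\sum_r\widetilde f(r)e^{-iq\cdot r}\Bigr|^2dq .
\]
Integration in $q_1$, followed by the arithmetic--geometric mean inequality, gives
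\[
\int_{[-\pi,\pi]^3}\frac{dq}{\sum_jJ_j'q_j^2}\le C\int_{[-\pi,\pi]^2}\frac{dq_2\,dq_3}{(J_2'J_3')^{1/4}|q_2q_3|^{1/2}}\le C(J_2'J_3')^{-1/4}.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:caplower}
\capa(\alpha,\zeta)\ge c\,(J_2'J_3')^{1/4}.
\end{equation}
This controls $f(e_1)$. Summing differences along a path from $e_1$ to $r$ then gives $|f(r)|^2\le C(J)(1+|r|)\,\fq_{\alpha,\zeta}[f]$, and (i) follows.

(ii) For $\zeta>0$, let $\mathsf Q$ be the operator of the form $\fq_{\alpha,\zeta}$. Put $d=\frac12(\delta_{e_1}+\delta_{-e_1})$ and $u=\mathsf Q^{-1}d$. Then $\capa(\alpha,\zeta)=\langle d,u\rangle^{-1}$, and hence
\begin{equation}\label{eq:capder}
\partial_\zeta\capa(\alpha,\zeta)=\capa(\alpha,\zeta)^2\,\|u\|^2 .
\end{equation}
We bound $\|u\|$ from below by duality. Fix an even function $\theta\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. With $L_j=(J_j'/\zeta)^{1/2}\ge1$, define
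\[
f(r)=\prod_j\theta(r_j/L_j)\quad(r\ne0),\qquad f(0)=\rho .
\]
Since $\rho f(e_j)=f(0)$, the bonds at the origin contribute nothing to $\mathsf Qf$. Thus $(\mathsf Q-\zeta)f$ consists of second differences of the smooth product, and
\[
|\mathsf Qf|\le C\Bigl(\zeta+\sum_jJ_jL_j^{-2}\Bigr)\le C\zeta .
\]
The support of $\mathsf Qf$ has at most $CL_1L_2L_3$ points. From $1=\langle d,f\rangle=\langle u,\mathsf Qf\rangle$ we get
\[
\|u\|^2\ge\frac c{\zeta^2L_1L_2L_3}\ge\frac c{\sqrt{\zeta J_2'J_3'}} .
\]
Insert this bound and \eqref{eq:caplower} into \eqref{eq:capder}. The factors $J_2'J_3'$ cancel, leaving $\partial_\zeta\capa\ge c\,\zeta^{-1/2}$. Integration in $\zeta$ proves (ii).

(iii) Let $\epsilon>0$. Since $\Z^2$ is recurrent, there is an even, finitely supported function $f_2$ on $\Z^2$ with $f_2(e_1)=1$ and Dirichlet energy less than $\epsilon$. Put $f(r)=f_2(r_1,r_2)\mathbf 1_{r_3=0}$ for $r\ne0$, and $f(0)=\rho f_2(0)$. Since $\rho\le1$ and $J_2\le1$,
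\[
\capa(1,0)\le\fq_{1,0}[f]\le2S\bigl(\epsilon+2J_3\|f_2\|^2\bigr).
\]
Letting first $J_3\to0$ and then $\epsilon\to0$ proves (iii).
\end{proof}

\end{document}
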